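\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cx}{\le_{\rm cx}}
\newcommand{\rem}[1]{\medskip\noindent\textsc{Remark} (#1). }

\title{Calibrated Scans Are Minimax among All Multiple Tests,\\
under Arbitrary Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiple test is to decide, for each member of a family of regions or linear
contrasts, whether the effect there is positive, under strong control of the
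familywise error rate. We determine which effect sizes any such test can find.
For Gaussian statistics, whatever their number and correlation, the attainable
detection boundaries are those of calibrated single-step scans, up to a bounded
error. At level $5\%$ and power $80\%$ the error is below $1.5$ standard errors,
and it tends to zero with the level. Competing procedures are not assumed to be
monotone, symmetric or local. The proof exchanges the roles of signal and noise.
It does not pass through the global null hypothesis, which can be polynomially
easier to test. We extend the result to hypotheses given by several inequalities,
where the kernels are chosen jointly by one convex program, and, with the sharp
leading constant, to the nonparametric two-sample problem for every arrangement
of the pooled sample. An appendix shows that the optimal recovery kernel of an
isotropic H\"older class has compact support in every dimension, which answers a
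question of Rohde.
\end{abstract}

\section{Introduction}

Suppose that two independent samples with densities $p$ and $q$ are to be compared
on every member of a large family of regions. The aim is a list of regions in
which $p$ exceeds $q$ such that, with probability at least $1-\alpha$, no entry of
the list is wrong. The usual construction is a \emph{scan}: one computes a
standardized linear statistic for each region and reports the region if its
statistic exceeds a critical value. The critical values may vary between regions,
and their joint choice is called a \emph{calibration}. Rohde (2011) found a
calibration for nearest-neighbor balls in $\R^d$ with which the scan attains the
exact minimax constant over H\"older classes. We take up the general question
behind that result. For an arbitrary family of regions, which effect sizes can be
found by any multiple test at all, and does a calibrated scan find them?

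Optimality of scans has been established family by family; see D\"umbgen and
Spokoiny (2001) for intervals, Walther (2010) and Datta and Sen (2021) for
rectangles, Arias-Castro, Cand\`es and Durand (2011) for clusters in networks, and
Walther and Perry (2022) for a finite-sample comparison of calibrations. The lower
bounds in this literature concern the global null hypothesis, and are typically
obtained by placing a signal in one of many nearly disjoint regions. That approach
cannot give a general answer, because as global tests scans may be far from
optimal (Addario-Berry et al.\ 2010).

In the theory of multiple testing the scan is known as the single-step max$T$
procedure (Westfall and Young 1993). Lehmann, Romano and Shaffer (2005) obtain
maximin properties of its stepwise version within the class of monotone rules.
Meinshausen, Maathuis and B\"uhlmann (2011) compare it with an oracle single-step
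rule, under sparsity and block dependence. Fromont, Lerasle and Reynaud-Bouret
(2016) introduce minimax rates for multiple tests and bound them from below by
rates for single tests. Exactly optimal procedures, under various criteria, have
been found for small numbers of hypotheses by Rosset et al.\ (2022), Dubey and Huo
(2026), and Li and Dong (2026). To our knowledge, no result covers all procedures
and all dependence structures.

Our starting point is the following inequality. Let $Y_j=\theta_j+Z_j$, where the
errors have median zero and an arbitrary joint law. Suppose that some multiple
test of the hypotheses $\theta_j\le0$ has level $\alpha$ and rejects the $j$th one
with probability at least $1-\beta>1/2$ whenever $\theta_j\ge\delta_j$. Then
\begin{equation}\label{eq:basic}
\P\big(Z_j\ge\delta_j\ \text{for some } j\big)\ \le\ \frac{\alpha}{1/2-\beta}.
\end{equation}
Thus the detection boundary of \emph{any} procedure is itself a calibration of the
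scan. For Gaussian errors we turn this into a characterization of all attainable
boundaries (Theorem~\ref{thm:main}), with an error that depends only on $\alpha$
and $\beta$. Theorem~\ref{thm:cones} treats hypotheses which restrict a whole
region, and Theorem~\ref{thm:two} the two-sample problem.

We state the scope at the outset. The error criterion is the familywise error
rate, and power is guaranteed for each hypothesis whatever the other effects are.
If the effects are known to be sparse, correlation can be exploited (Hall and Jin
2010), and our bounds for dependent statistics do not apply. Our alternatives are
defined by effect sizes, so the results complement the H\"older constants in Rohde
(2011) and do not contain them. Except in Section~\ref{sec:point}, the tests must
also get the direction of the effect right.

Section~\ref{sec:comb} fixes the terminology, and Section~\ref{sec:power} contains
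the results for Gaussian statistics. The two-sample problem and classification are
the subject of Section~\ref{sec:two}. Point null hypotheses are considered
separately in Section~\ref{sec:point}, where the boundary is identified with a
threshold from the theory of random sets. The proofs are collected in
Section~\ref{sec:proofs}. The appendix deals with the optimal recovery kernel.

\section{Combining linear statistics}\label{sec:comb}

\subsection{Hypotheses and detection boundaries}

Let $(P_\theta)$ be a statistical model and $(H_j)_{j\in\JJ}$ a finite family of
hypotheses. A \emph{multiple test} is a possibly randomized rule which selects a
set $R\subset\JJ$ of rejected indices. It has \emph{level} $\alpha$ if
\[
P_\theta\big(\theta\in H_j\ \text{for some } j\in R\big)\le\alpha
\qquad\text{for all }\theta .
\]
Each $H_j$ comes with an alternative $A_j(\delta)$, consisting of the parameters
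whose $j$th effect is at least $\delta_j$. A test \emph{attains the boundary}
$\delta=(\delta_j)$ if it has level $\alpha$ and
\[
P_\theta(j\in R)\ge1-\beta\qquad\text{for all } j\in\JJ,\ \theta\in A_j(\delta).
\]
Throughout, $\alpha,\beta>0$ and $\alpha+\beta<1$. A test which attains $\delta$
also attains every larger boundary. For a number $s$ we write
$\delta+s=(\delta_j+s)_j$. With $\Phi$ and $\varphi$ the standard normal
distribution function and density, we put
\[
z_\alpha:=\Phi^{-1}(1-\alpha),\qquad \omega_\alpha:=\sqrt{2\log(1/\alpha)}.
\]

\subsection{Adjustment for multiple testing}

Consider statistics $Y_j=\theta_j+Z_j$, where the law of $Z=(Z_j)$ is known, with
$H_j=\{\theta_j\le0\}$ and $A_j(\delta)=\{\theta_j\ge\delta_j\}$. A vector $c$ is
a \emph{calibration of level} $\alpha$ if
\[
\P\big(Z_j>c_j\ \text{for some } j\big)\le\alpha .
\]
The scan $R=\{j:Y_j>c_j\}$ then has level $\alpha$. Constant calibrations give the
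max$T$ procedure, and scale-dependent ones give the multiscale tests cited above.
The following converse needs no assumption on the dependence or on the tails.

\begin{proposition}[Swapping inequality]\label{prop:swap}
Suppose that $\P(Z_j\le0)\ge1/2$ for all $j$ and that $\beta<1/2$. If a multiple
test attains $\delta$, then \eqref{eq:basic} holds.
\end{proposition}

The reason is short. Let the parameter be an independent copy $G$ of the noise. If
$G_j\ge\delta_j$, the test has to reject $H_j$. But the observation $G+Z$ could
equally have come from the parameter $Z$ and the noise $G$, and in that reading
the rejection is wrong at least half of the time. Comparing two parameters which
explain the same data is a standard Bayesian device; see Mossel et al.\ (2022) for
a recent use. What matters here is that the two readings are coupled so as to
disagree about a hypothesis selected by one of them.

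\section{Minimax power}\label{sec:power}

In this section $Y=\theta+Z$, with $\theta\in\R^d$ unknown and $Z$ standard normal.
No bound depends on $d$ or on the number of hypotheses.

\subsection{Linear contrasts -- local alternatives I}\label{sec:one}

Let $u_j$, $j\in\JJ$, be arbitrary unit vectors, and let
\[
H_j=\{\ip{u_j}{\theta}\le0\},\qquad A_j(\delta)=\{\ip{u_j}{\theta}\ge\delta_j\}.
\]
Calibrations refer to the errors $\ip{u_j}{Z}$, which may have any correlation
matrix. Two-sided problems with control of sign errors are covered by including
both $u_j$ and $-u_j$. Kernel statistics in Gaussian white noise are covered by
restricting $\theta$ to the span of the kernels.

\begin{theorem}[Attainable boundaries are calibrations]\label{thm:main}
Let $\beta<1/2$.
\begin{itemize}
\item[(i)] If $c$ is a calibration of level $\alpha$, the corresponding scan
attains $c+z_\beta$.
\item[(ii)] Suppose that some multiple test attains $\delta=c+z_\beta$, and let
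$0<t\le z_\beta$. Then $c+t$ is a calibration of level
$\alpha_t:=\alpha/(\Phi(t)-1/2)$. If $\alpha_t<1$, then $c+\Delta$ is a
calibration of level $\alpha$, where
\[
\Delta:=t+z_\alpha-z_{\alpha_t}.
\]
In particular, a scan attains $\delta+\Delta$.
\end{itemize}
\end{theorem}

For $\alpha=0.05$ and $\beta\le0.2$, the choice $t=0.7$ gives $\Delta<1.5$. For
fixed $\beta$ and $\alpha\to0$, the choice $t=1/z_\alpha$ gives
\[
\Delta=O\bigg(\frac{\log\log(1/\alpha)}{\sqrt{\log(1/\alpha)}}\bigg).
\]
If $c_\alpha$ is the critical value of the max$T$ procedure, the smallest constant
boundary which any test attains therefore lies between $c_\alpha+z_\beta-\Delta$
and $c_\alpha+z_\beta$. The critical value itself may be as large as $\sqrt d$.

\rem{Multiple versus global testing}
Let $u_B=|B|^{-1/2}1_B$, where $B$ runs through all nonempty subsets of $d$ cells.
The choice $B=\{i:Z_i>0\}$ shows that $c_\alpha\ge(1-o(1))\sqrt{d/\pi}$, so every
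multiple test needs effects of order $d^{1/2}$. The chi-square test rejects
$\theta=0$ as soon as one effect is a large multiple of $d^{1/4}$. Hence
Theorem~\ref{thm:main} cannot be derived from a lower bound for the global
hypothesis.

\rem{Geometric form}
Let $\alpha+\beta<1/2$ and $\delta_j>0$. By \eqref{eq:basic} and Gaussian
concentration, the least $\lambda$ for which $\lambda\delta$ is attainable is of
order $\E\max_j\ip{u_j/\delta_j}{Z}_+$, with constants depending on $\alpha$ and
$\beta$. By Talagrand (1987), this is of the order of the majorizing measure
functional of the set $\{0\}\cup\{u_j/\delta_j\}$.

\subsection{Whole regions and the choice of kernels -- local alternatives II}

A statement such as ``$p\le q$ throughout $B$'' consists of several inequalities.
Let each $U_j$ be a nonempty finite set of unit vectors, let $\delta_j$ be a
function on $U_j$, and put
\[
H_j=\{\ip{u}{\theta}\le0\ \ \forall u\in U_j\},\qquad
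A_j(\delta)=\{\ip{u}{\theta}\ge\delta_j(u)\ \ \forall u\in U_j\}.
\]
The same set $U_j$ may occur many times with different profiles $\delta_j$. Now a
scan also requires kernels $\psi_j=\sum_u a_j(u)u$, where $a_j$ is a probability
vector on $U_j$. We choose all of them together, as a minimizer in the convex
program
\begin{equation}\label{eq:V}
V(\delta):=\min_{(a_j)}\ \E\max_{j\in\JJ}\sum_{u\in U_j}a_j(u)
\big(\ip{u}{Z}-\delta_j(u)\big).
\end{equation}
Note that $V(\delta+s)=V(\delta)-s$. The complexity of a single hypothesis is
measured by
\[
w:=\max_j\,\E\max_{u\in U_j}\ip{u}{Z}.
\]
If $|U_j|\le k$ for all $j$, then $w\le\sqrt{2\log k}$.

\begin{theorem}[Optimal kernels and calibration]\label{thm:cones}
Put $\gamma:=(1-\alpha-\beta)/2$ and $b:=w+\omega_\gamma$.
\begin{itemize}
\item[(i)] For any $\delta$, the scan which rejects $H_j$ if
$\ip{\psi_j}{Y}>\sum_ua_j(u)\delta_j(u)+V(\delta)+\omega_\alpha$ attains the
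boundary $\delta+V(\delta)+\omega_\alpha+\omega_\beta$.
\item[(ii)] If some multiple test attains $\delta$, and if $\eps>0$ is such that
$\eps\,\delta_j(u)\ge b$ for all $j$ and $u$, then $V((1+\eps)\delta)\le b$.
\end{itemize}
\end{theorem}

Apply (ii) to $\delta\vee(b/\eps)$ and then use (i). It follows that whenever
$\delta$ is attainable, a scan attains
$(1+\eps)(\delta\vee(b/\eps))+b+\omega_\alpha+\omega_\beta$, for any given
$\eps>0$. For the least attainable constant boundary $\delta^*$, the choice
$\eps=b/\delta$ gives
\begin{equation}\label{eq:const}
V(0)-2b\ \le\ \delta^*\ \le\ V(0)+\omega_\alpha+\omega_\beta .
\end{equation}

\rem{The kernels have to be chosen jointly}
In Donoho (1994) and Rohde (2011), each kernel solves an optimization problem of
its own. For general families this is not enough. If all regions share one cell,
for instance, putting all weight on that cell gives $V(0)=0$, however many regions
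there are.

\rem{A remainder of order $w$ is necessary}
Take $k$ groups of $N$ independent cells, and let a region consist of one cell
from each group. Let $e_N$ be the expected maximum of $N$ independent standard
normal variables, so that $w=e_k$. Selecting the largest cell of each group shows
that $V(0)\ge e_N$. The nonlinear test which rejects a region if one of its cells
exceeds $\omega_{\alpha/(Nk)}$ attains $\omega_{\alpha/(Nk)}-w+\omega_\beta$. As
$N\to\infty$ with $k$ fixed, this gives
$\delta^*\le V(0)-w+\omega_\beta+o(1)$.

\section{Application to the two-sample problem and to classification}\label{sec:two}

Let the two sample sizes be independent Poisson variables with equal means. Given
the pooled sample $X_1,\dots,X_n$, the labels $\Lambda_i\in\{-1,1\}$ of the
observations are independent, with means
\[
\vartheta_i=\frac{p-q}{p+q}(X_i).
\]
The same conditional model describes classification with two equally frequent
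classes. We work conditionally on the pooled sample, and the parameter $\vartheta$
ranges over $[-1,1]^n$. Nothing is assumed about the sample space or the
arrangement of the points.

Divide the sample space into $M$ cells, which may depend on the pooled sample, and
let $n_c$ be the number of observations in cell $c$. Put
\[
Y_c:=n_c^{-1/2}\sum_{X_i\in c}\Lambda_i,\qquad \theta_c:=\E Y_c .
\]
For arbitrary unit vectors $u_j\in\R^M$, define $H_j$ and $A_j(\delta)$ as in
Section~\ref{sec:one}. If a union $B$ of cells contains $n_B$ observations, the
choice $u_B(c)=(n_c/n_B)^{1/2}1\{c\subset B\}$ gives
$\ip{u_B}{\theta}=n_B^{-1/2}\sum_{X_i\in B}\vartheta_i$. A rejection then asserts
that $p$ exceeds $q$ on average over the observations in $B$. Multiple tests may
use all individual labels. In accordance with \eqref{eq:V}, let
\[
V(\delta)=\E\max_j\big(\ip{u_j}{Z}-\delta_j\big),\qquad Z\sim N(0,I_M).
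\]

\begin{theorem}[Sharp optimality for every family of regions]\label{thm:two}
Let $0<\eps\le1$. There are constants $K=K(\alpha,\beta,\eps)$ and
$C=C(\alpha,\beta)$ such that the following holds whenever $n_c\ge K\log^3(2M)$
for all $c$.
\begin{itemize}
\item[(i)] For any $\delta$, the scan of the statistics $\ip{u_j}{Y}$ with critical
values $c_j=(1+\eps)(\delta_j+V(\delta)+\omega_\alpha)$ has level $\alpha$ and
attains $(c_j+\omega_\beta)_j$.
\item[(ii)] If some multiple test attains $\delta$, then
$V((1+\eps)\delta)\le C/\eps$.
\end{itemize}
Consequently, if $\delta$ is attainable at all, a scan attains
$(1+\eps)^2\delta+C'/\eps$, where $C'=C'(\alpha,\beta)$.
\end{theorem}

The cells need to contain only polylogarithmically many points, while the number
and the overlap of the regions are unrestricted. In particular, the number of
regions may be exponential in $M$. The critical values depend on the pooled sample
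only through the vectors $u_j$. We have not treated unequal sample sizes.

\section{Point null hypotheses -- the case of independent cells}\label{sec:point}

A user may only wish to know that the two distributions differ in a region.
Fewer hypotheses are then true, and the test has more freedom. For independent
cells this freedom is of little use. We return to the model of
Section~\ref{sec:power} and let $U_j$ consist of the coordinate vectors indexed by
a set $B_j\subset\{1,\dots,d\}$, where $|B_j|\le k$.

\begin{theorem}[Point null hypotheses]\label{thm:point}
Suppose that a multiple test of the hypotheses
$H_j^0=\{\theta_i=0\ \ \forall i\in B_j\}$ attains $\delta$. Then, with
$\gamma=(1-\alpha-\beta)/2$,
\[
V(\delta)\le2\sqrt{2\log k}+2\omega_\gamma+1 .
\]
\end{theorem}

The scan of Theorem~\ref{thm:cones}(i) is valid for these hypotheses as well. For
constant profiles, which correspond to the plateau alternatives in Rohde (2011),
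the boundary has a combinatorial description. Let $q_*$ be the expectation
threshold of Kahn and Kalai (2007). It is the largest $r$ for which there is a
family $\mathcal U$ of sets such that every $B_j$ contains a member of
$\mathcal U$ and $\sum_{A\in\mathcal U}r^{|A|}\le1/2$.

\begin{corollary}\label{cor:KK}
For either family $(H_j)$ or $(H_j^0)$, the least attainable constant boundary is
\[
\delta^*=\sqrt{2\log(1/q_*)}+O\big(\sqrt{\log 2k}\big),
\]
where the implied constant depends only on $\alpha$ and $\beta$.
\end{corollary}

This identifies the leading term whenever $\log(1/q_*)$ is large compared with
$\log2k$. Point null hypotheses on regions with many weakly affected cells are
not settled by our results.

\section{Proofs and further probabilistic results}\label{sec:proofs}

We use two standard facts about a standard normal vector $Z$ (see Boucheron, Lugosi
and Massart 2013). First, if $F$ is $1$-Lipschitz, then
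\begin{equation}\label{eq:conc}
\E e^{\lambda(F(Z)-\E F(Z))}\le e^{\lambda^2/2}\quad(\lambda\in\R),
\qquad\text{hence}\qquad
\P\big(\pm(F(Z)-\E F(Z))>\omega_\gamma\big)\le\gamma ,
\end{equation}
and the mean and median of $F(Z)$ differ by at most $1$. Second, if a set has
Gaussian measure at least $\Phi(a)$, then its closed $r$-neighborhood has measure
at least $\Phi(a+r)$.

\subsection{Swapping lemma and interchange inequality}

\begin{lemma}[Swapping]\label{lem:swap}
Let $G$, $Y$ and $\theta'$ be random variables, and let $\theta$ be a function of
$G$. Suppose that $Y$ has law $P_\theta$ given $G$, and law $P_{\theta'}$ given
$\theta'$. Let the event $E$ and the index $J$ be determined by $G$. If a multiple
test $R$ has level $\alpha$, and $\P(J\in R(Y)\mid G)\ge\pi$ on $E$, then
\[
\pi\,\P(E)\ \le\ \alpha+\P\big(E\cap\{\theta'\notin H_J\}\big).
\]
\end{lemma}

\begin{proof}
Any randomization of $R$ is taken independent of all other variables. The event
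$E\cap\{J\in R(Y)\}$ has probability at least $\pi\,\P(E)$. If $J\in R(Y)$ and
$\theta'\in H_J$, then $R$ rejects a hypothesis which is true at $\theta'$. Given
$\theta'$, this has probability at most $\alpha$.
\end{proof}

The next result allows us to pass from the scan in \eqref{eq:V} to a region on
which every statistic is large. We use the following theorem of Harg\'e (2004).
If $\tilde Z$ has a log-concave density with respect to the law of $Z$, then
$\E g(\tilde Z-\E\tilde Z)\le\E g(Z)$ for every convex Lipschitz function $g$.

\begin{proposition}[Interchange inequality]\label{prop:inter}
Let $W(\delta):=\E\max_j\min_{u\in U_j}\big(\ip{u}{Z}-\delta_j(u)\big)$. Then
\[
W(\delta)\le V(\delta)\le W(\delta)+w .
\]
\end{proposition}

\begin{proof}
The first inequality is clear. For the second, write
$X_j(u)=\ip{u}{Z}-\delta_j(u)$ and $S_j=\sum_ua_j(u)X_j(u)$. Fix $\lambda>0$, and
let $(a_j)$ minimize the smooth function
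\[
f(a)=\frac1\lambda\,\E\log\sum_je^{\lambda S_j}
\]
over the product of simplices. Put $p_j(Z)=e^{\lambda S_j}/\sum_ie^{\lambda S_i}$
and $\pi_j=\E p_j(Z)$. Let $\E_j$ denote expectation under the density $p_j/\pi_j$
with respect to the law of $Z$, and let $m_j(u)=\E_jX_j(u)$. Since
$\partial f/\partial a_j(u)=\pi_jm_j(u)$, the vector $a_j$ is supported on the
minimizers of $m_j$. Hence $\E_jS_j=\min_um_j(u)$. The entropy of $(p_j)_j$ is at
most $\log|\JJ|$, so
\[
V(\delta)\le f(a)\le\E\sum_jp_jS_j+\frac{\log|\JJ|}{\lambda}
=\sum_j\pi_j\min_um_j(u)+\frac{\log|\JJ|}{\lambda}.
\]
Each $p_j$ is log-concave, because $\log p_j$ is an affine function minus a convex
one. Moreover, $X_j(u)=m_j(u)+\ip{u}{Z-\E_jZ}$. Harg\'e's theorem with
$g(z)=\max_{u\in U_j}\ip{u}{-z}$ gives
\[
\E_j\min_uX_j(u)\ge\min_um_j(u)-w .
\]
Finally, $\sum_j\pi_j\E_j\min_uX_j(u)=\E\sum_jp_j\min_uX_j(u)\le W(\delta)$. Now
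let $\lambda\to\infty$.
\end{proof}

\subsection{Auxiliary results about sums of labels}

We write $\xi\cx\zeta$ if $\E g(\xi)\le\E g(\zeta)$ for all convex $g$. Suppose
that a vector $\xi$ has independent coordinates with $\xi_c\cx\sigma Z_c$, and
that $F$ is convex and $1$-Lipschitz. For $\lambda>0$ the function $e^{\lambda F}$
is convex. Replacing the coordinates one at a time and using \eqref{eq:conc}, we
obtain
\begin{equation}\label{eq:cx}
\P\big(F(\xi/\sigma)>\E F(Z)+\omega_\gamma\big)\le\gamma .
\end{equation}

\begin{lemma}[Gaussian domination]\label{lem:dom}
For each $\eps>0$ there is an $n_0$ with the following property. If $n\ge n_0$ and
$\Lambda_1,\dots,\Lambda_n\in\{-1,1\}$ are independent, then
$\xi:=n^{-1/2}\sum_i(\Lambda_i-\E\Lambda_i)$ satisfies $\xi\cx(1+\eps)Z_1$.
\end{lemma}

\begin{proof}
Both variables are centered, and $-\xi$ is of the same form as $\xi$. It is
therefore enough to prove $\E(\xi-t)_+\le\E((1+\eps)Z_1-t)_+$ for $t\ge0$.

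By Hoeffding's inequality, $\P(\xi>s)\le e^{-s^2/2}$. This is at most
$\P((1+\eps)Z_1>s)$ for $s\ge t_0=t_0(\eps)$, which settles the case $t\ge t_0$.

The summands of $\xi$ are bounded by $2/\sqrt n$, and its variance $v$ is at most
$1$. The Wasserstein distance between $\xi$ and $N(0,v)$ is at most a universal
multiple of the sum of the third absolute moments divided by $v$ (Chen, Goldstein
and Shao 2011, Chapter~3), and hence at most $C/\sqrt n$. Thus
$\E(\xi-t)_+\le\E(Z_1-t)_++C/\sqrt n$. The derivative of $\E(\sigma Z_1-t)_+$ in
$\sigma$ is $\varphi(t/\sigma)$. So the claim holds for $t\le t_0$ as soon as
$C/\sqrt n\le\eps\varphi(t_0)$.
\end{proof}

In the Gaussian model, the second reading of the data will be obtained by
reflecting the parameter at its posterior mean. For labels we correct this
reflection by a Metropolis step with a deterministic proposal (Tierney 1998).

\begin{lemma}[Approximate reflection]\label{lem:refl}
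There are a universal constant $A$ and, for each $\kappa\in(0,1]$, a number
$T_0\ge1$ with the following property. Let $0<\tau\le1$, $T\ge T_0$ and
$n\ge AT^6/\kappa^2$. Let $x\sim N(0,\tau^2)$, and let $[x]$ be its truncation to
$[-3T,3T]$. Given $x$, let $\Lambda=(\Lambda_i)_{i\le n}$ be independent labels
with mean $[x]/\sqrt n$, and put $Y=n^{-1/2}\sum_i\Lambda_i$. Then there is a
random variable $x'$ such that $(x',\Lambda)$ has the same law as $(x,\Lambda)$ and
\[
x'=\frac{2\tau^2(Y-x)-(1-\tau^2)x}{1+\tau^2}+D .
\]
Here $\E(D\mid x)$ is an odd function of $x$, and $\E(D^2\mid x)\le\kappa^2$ for
$|x|\le T$.
\end{lemma}

\begin{proof}
Let $\rho$ be the posterior density of $x$ given $\Lambda$. Put
$\mu=\tau^2Y/(1+\tau^2)$ and $\tilde x=2\mu-x$; this is the fraction in the
display. Let $x'=\tilde x$ with probability $\min(1,\rho(\tilde x)/\rho(x))$, and
$x'=x$ otherwise. Reflection at $\mu$ is an involution which preserves Lebesgue
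measure, so $x'$ again has posterior density $\rho$. The construction commutes
with changing the signs of $x$ and $\Lambda$. Hence the conditional mean of
$D=x'-\tilde x$ is odd.

For $A$ large we have $3T\le\sqrt n/2$. At a point $s$ with $|s|\le3T$, the
log-likelihood ratio against $s=0$ equals
\[
Y\sqrt n\,\operatorname{artanh}\frac{s}{\sqrt n}
+\frac n2\log\Big(1-\frac{s^2}{n}\Big)=sY-\frac{s^2}{2}+r(s),
\qquad|r(s)|\le\frac{|Y||s|^3+s^4}{n}.
\]
The function $sY-s^2/2-s^2/(2\tau^2)$ is symmetric about $\mu$.

Let $|x|\le T$. If $|Y-x|\le T$, then $|Y|\le2T$ and $|\tilde x|\le3T$. The
proposal is then declined with probability at most
$|r(x)|+|r(\tilde x)|\le270\,T^4/n$, and $|D|\le4T$. If $|Y-x|>T$, then
$|D|\le2|x|+|Y|\le4|Y-x|$. Therefore
\[
\E(D^2\mid x)\le\frac{4320\,T^6}{n}
+16\,\E\big((Y-x)^2\,1\{|Y-x|>T\}\mid x\big).
\]
By Hoeffding's inequality the last term tends to zero as $T\to\infty$, uniformly
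in $n$ and $x$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{prop:swap}]
Let $G$ be an independent copy of $Z$, and put $Y=G+Z$, $\theta=G$ and
$\theta'=Z$. Let $E$ be the event that $G_j\ge\delta_j$ for some $j$, and let $J$
be the first such index. As $Z$ is independent of $G$, we have
$\P(\theta'\notin H_J\mid G)\le1/2$ on $E$. Lemma~\ref{lem:swap} gives
$(1-\beta)\P(E)\le\alpha+\P(E)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is immediate. For (ii), take $G$, $Y$, $\theta$ and $\theta'$ as in the
previous proof. Let $E$ be the event that $\ip{u_j}{G}>c_j+t$ for some $j$, and
let $J$ be the first such index.

On $E$, the point $G+(z_\beta-t)u_J$ belongs to $A_J(\delta)$. At that point $H_J$
is rejected with probability at least $\Phi(z_\beta)$. The point $G$ is at
distance $z_\beta-t$ from it. By the Neyman--Pearson lemma, $H_J$ is rejected at
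$G$ with probability at least $\Phi(t)$. Lemma~\ref{lem:swap} now gives
$\Phi(t)\P(E)\le\alpha+\P(E)/2$, that is, $\P(E)\le\alpha_t$.

Thus the set $\{z:\ip{u_j}{z}\le c_j+t\ \ \forall j\}$ has Gaussian measure at
least $\Phi(z_{\alpha_t})$. Its neighborhood of radius $z_\alpha-z_{\alpha_t}$ has
measure at least $1-\alpha$. Since the $u_j$ are unit vectors, this neighborhood
is contained in $\{z:\ip{u_j}{z}\le c_j+\Delta\ \ \forall j\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
(i) We have $|\psi_j|\le1$, and $\ip{\psi_j}{\theta}\le0$ on $H_j$. A false
rejection therefore implies that the maximum in \eqref{eq:V} exceeds its mean by
more than $\omega_\alpha$. By \eqref{eq:conc}, this has probability at most
$\alpha$. Under the stated alternative, $\ip{\psi_j}{\theta}$ exceeds the critical
value by at least $\omega_\beta$, which gives the power.

(ii) Let $G$ be an independent copy of $Z$. With $\tau=1/(1+\eps)$, put
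\[
\theta=\tau G,\qquad Y=\theta+Z,\qquad
\mu=\frac{\tau^2Y}{1+\tau^2},\qquad
\theta'=2\mu-\theta=\frac{2\tau^2Z-(1-\tau^2)\theta}{1+\tau^2}.
\]
The vector $\theta-\mu$ is centered normal and independent of $Y$. Hence
$(\theta',Y)$ has the same law as $(\theta,Y)$. Define
\[
F(G)=\max_j\min_{u\in U_j}\big(\ip{u}{G}-(1+\eps)\delta_j(u)\big).
\]
Let $E=\{F(G)\ge0\}$, and let $J$ be the first maximizing index. On $E$ we have
$\theta\in A_J(\delta)$, and in particular $\eps\ip{u}{\theta}\ge b$ for all
$u\in U_J$. Since $(1-\tau^2)/(2\tau^2)\ge\eps$, it follows that $\theta'\in H_J$
whenever $\max_{u\in U_J}\ip{u}{Z}\le b$. By \eqref{eq:conc}, this condition fails
with conditional probability at most $\gamma$.

Lemma~\ref{lem:swap} gives $(1-\beta-\gamma)\P(E)\le\alpha$. As
$1-\beta-\gamma=\alpha+\gamma$, we obtain
\begin{equation}\label{eq:last}
\P(F(G)<0)\ge\frac{\gamma}{\alpha+\gamma}>\gamma .
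\end{equation}
The function $F$ is $1$-Lipschitz, so \eqref{eq:conc} forces
$W((1+\eps)\delta)=\E F(G)\le\omega_\gamma$. Proposition~\ref{prop:inter}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(i) For $K$ large, Lemma~\ref{lem:dom} applies to each coordinate of
$\xi=Y-\theta$. A false rejection implies that
\[
\max_j\big(\ip{u_j}{\xi}/(1+\eps)-\delta_j\big)>V(\delta)+\omega_\alpha .
\]
By \eqref{eq:cx}, this has probability at most $\alpha$. The power follows from
Hoeffding's inequality for $\ip{u_j}{\xi}$.

(ii) Put
\[
\gamma=\frac{1-\alpha-\beta}{7},\qquad\tau=\frac1{1+\eps},\qquad
\kappa=\frac{\eps}{20},\qquad
b=\frac{5(2\gamma^{-1/2}+\omega_\gamma)}{\eps}.
\]
We show that $V((1+\eps)(\delta+b))\le\omega_\gamma$, which implies the claim.
Suppose the contrary. Every $\delta_j$ is positive, since otherwise $\vartheta=0$
would belong to both $H_j$ and $A_j(\delta)$. After adding a constant larger than
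$b$ to $\delta$, we may therefore assume that $\delta$ is attained, that
$\delta_j\ge b$ for all $j$, and that
\[
F(z):=\max_j\big(\ip{u_j}{z}-(1+\eps)\delta_j\big)
\quad\text{satisfies}\quad\E F(Z)=\omega_\gamma .
\]

\emph{The two readings.} Choose $T^2=K_1\log(2M)$, with $K_1$ so large that
$T\ge T_0(\kappa)$ and $2Me^{-T^2/2}\le\gamma$. Then choose $K$ so large that
Lemma~\ref{lem:refl} applies in every cell. Apply it independently in all cells.
This yields vectors $x=\tau G$, $x'$ and $D$, where $G$ is standard normal. The
parameters $\theta=[x]$ and $\theta'=[x']$, with $\vartheta$ constant on each
cell, satisfy the assumptions of Lemma~\ref{lem:swap}.

Let $E=\{F(G)\ge0,\ \|x\|_\infty\le T\}$, and let $J$ be the first maximizing
index in $F(G)$. Then $\P(E)\ge1-2\gamma$ by \eqref{eq:conc} and the choice of
$T$. On $E$ we have $\theta=x\in A_J(\delta)$.

\emph{The hypothesis $H_J$ is true in the second reading.} Put
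$h_c=\E(D_c\mid x_c)1\{|x_c|\le T\}$. The $h_c$ are independent, symmetric and
bounded by $\kappa$. Hence $h_c\cx\kappa\,\mathrm{sign}(Z_c)\cx2\kappa Z_c$. Each
of the following statements fails on a part of $E$ which has probability at most
$\gamma$:
\begin{itemize}
\item[(a)] $\theta'=x'$, because $x'$ has the same law as $x$;
\item[(b)] $|\ip{u_J}{Y-x}|\le\gamma^{-1/2}$, by Chebyshev's inequality given $x$;
\item[(c)] $|\ip{u_J}{D-h}|\le\gamma^{-1/2}$, for the same reason;
\item[(d)] $F(h/(2\kappa))\le2\omega_\gamma$, by \eqref{eq:cx}.
\end{itemize}
Statement (d) implies that $\ip{u_J}{h}\le4\kappa(\delta_J+\omega_\gamma)$. Also,
$2\tau^2/(1+\tau^2)\le1$ and $(1-\tau^2)/(1+\tau^2)\ge2\eps/5$. If $E$ and
(a)--(d) hold, the formula for $x'$ therefore gives
\[
\ip{u_J}{\theta'}\le2\gamma^{-1/2}-\frac{2\eps}{5}\,\delta_J
+4\kappa(\delta_J+\omega_\gamma)
\le2\gamma^{-1/2}+\omega_\gamma-\frac{\eps b}{5}=0 .
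\]
Lemma~\ref{lem:swap} now yields $(1-\beta)(1-2\gamma)\le\alpha+4\gamma$. Hence
$1-\alpha-\beta\le6\gamma$, a contradiction. The final assertion of the theorem
follows by applying (i) to $(1+\eps)\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Put $\eta=\gamma/k$, $t=\omega_\eta$ and $s=t+1$. Let $G$ be an independent copy of
$Z$, and let $\theta_i=(G_i-s)_+$ and $Y=\theta+Z$. The law of $\theta_i$ has an
atom of mass $\Phi(s)\ge1/2$ at zero and the density $\varphi(x+s)$ on
$(0,\infty)$. For $y\in\R$ define the measure
\[
m_y(dx)=\varphi(x+s)\,\varphi(y-x)\,1\{x>0,\ y\le x+t\}\,dx .
\]
On its support, $\varphi(y-x)=\varphi(y)e^{xy-x^2/2}\le\varphi(y)e^{x^2/2+xt}$.
Its total mass is therefore at most
\[
\varphi(y)\varphi(s)\int_0^\infty e^{-x(s-t)}\,dx=\varphi(y)\varphi(s)
\le\eta\,\Phi(s)\varphi(y).
\]

We construct $\theta_i'$ from $(\theta_i,Y_i)=(x,y)$, independently for different
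$i$.
\begin{itemize}
\item If $x>0$ and $y\le x+t$, put $\theta_i'=0$.
\item If $x>0$ and $y>x+t$, put $\theta_i'=x$.
\item If $x=0$, draw $\theta_i'$ from the subprobability measure
$m_y/(\Phi(s)\varphi(y))$, and put $\theta_i'=0$ with the remaining probability.
\end{itemize}
For each $y$, this exchanges $m_y$ with an equal part of the atom at zero. Hence
$(\theta',Y)$ has the same law as $(\theta,Y)$. Moreover,
$\P(\theta_i'\ne0\mid G)\le\eta$, both when $\theta_i>0$ and when $\theta_i=0$.

Let $F(G)=\max_j\min_{i\in B_j}(G_i-s-\delta_j(i))$, let $E=\{F(G)\ge0\}$, and let
$J$ be the first maximizing index. On $E$ we have $\theta\in A_J(\delta)$ and
$\P(\theta'\notin H_J^0\mid G)\le k\eta=\gamma$. Thus \eqref{eq:last} holds again,
and $W(\delta)\le s+\omega_\gamma$. It remains to use
Proposition~\ref{prop:inter} and $t\le\sqrt{2\log k}+\omega_\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KK}]
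A test of level $\alpha$ for $(H_j)$ also has level $\alpha$ for $(H_j^0)$.
Theorems~\ref{thm:cones}(i) and~\ref{thm:point} and Proposition~\ref{prop:inter}
thus give $\delta^*=W(0)+O(\sqrt{\log2k})$ for both families.

Let $p_c$ be the value of $r$ at which a random set, containing each cell
independently with probability $r$, includes some $B_j$ with probability $1/2$.
The median of $\max_j\min_{i\in B_j}Z_i$ is $z_{p_c}$, so $|W(0)-z_{p_c}|\le1$.
Since $p_c\le2^{-1/k}$, we have
$z_{p_c}=\sqrt{2\log(1/p_c)}+O(\sqrt{\log2k})$. Finally, the theorem of Park and
Pham (2024) states that $q_*\le p_c\le Cq_*\log2k$, with a universal constant $C$.
\end{proof}

\section{Appendix}

A rejection localizes an effect only if the kernel has bounded support. Let
$\nu>0$, and let $m$ be the largest integer less than $\nu$. Let $\HH$ be the class
of functions $f\in C^m(\R^d)$ with
\[
|f(x)-P_yf(x)|\le|x-y|^\nu\qquad\text{for all }x,y,
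\]
where $P_yf$ is the Taylor polynomial of degree $m$ at $y$. The optimal recovery
kernel $g$ minimizes $\|f\|_2$ among all $f\in\HH$ with $f(0)\ge1$. Leonov (1997)
proved compact support in dimension one. Rohde (2011) left the case $d\ge2$,
$\nu>1$ open, and for this reason worked with a truncated kernel.

\begin{theorem}\label{thm:support}
For all $d\ge1$ and $\nu>0$, the kernel $g$ has compact support.
\end{theorem}

\begin{proof}
We derive a weighted energy estimate, in the spirit of Agmon (1982). Constants
depend only on $d$ and $\nu$ unless indicated otherwise. Clearly $g(0)=1$. Since
all norms on the polynomials of degree at most $m$ are equivalent,
\begin{equation}\label{eq:poly}
r^{|k|}|D^kg(y)|\le C\big(r^{-d/2}\|g\|_{L^2(B_y(r))}+r^\nu\big)
\qquad(|k|\le m,\ r>0),
\end{equation}
where $B_y(r)$ is the ball with center $y$ and radius $r$. In particular, $g$ is
bounded and vanishes at infinity.

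\emph{A slowly varying weight.} For a small $\eta\in(0,1/2]$, to be fixed below, let
\[
\ell(x)=\sup_z\big(|g(z)|^{1/\nu}-\eta|x-z|\big).
\]
This function is $\eta$-Lipschitz and satisfies $|g|\le\ell^\nu$. Put $L=\ell+t$,
where $t>0$. Then \eqref{eq:poly} with $r=L(y)$ gives
$|D^kg(y)|\le CL(y)^{\nu-|k|}$ for $|k|\le m$. Let $a=2\nu+d+1$, let $\zeta$ be a
smooth probability density supported in the unit ball, and define
\[
\chi(x)=\int L(z)^{-a-d}\,\zeta\Big(\frac{x-z}{L(z)}\Big)\,dz .
\]
Only points with $|x-z|\le2L(x)$ contribute, and for them $L(z)/L(x)=1+O(\eta)$.
Since $\int D^k\zeta=0$ for $k\ne0$, we obtain
\begin{equation}\label{eq:chi}
D^k\chi(x)=L(x)^{-a-|k|}\big(1\{k=0\}+O(\eta)\big)\qquad(|k|\le m+1).
\end{equation}

\emph{An admissible perturbation.} The function $\chi$ is bounded. Let $\eps>0$
be so small that $\eps\chi<1$. We claim that $f=(1-\eps\chi)g$ belongs to $\HH$,
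provided that $\eta$ is small enough in terms of $d$ and $\nu$.

Suppose first that $|x-y|\ge QL(y)$, where $Q\ge1$. By \eqref{eq:chi} and
Leibniz's rule, $|D^kf(y)|\le CL(y)^{\nu-|k|}$ for $|k|\le m$. Also,
$|f(x)|\le L(x)^\nu$. Hence
\[
|f(x)-P_yf(x)|\le\big((Q^{-1}+\eta)^\nu+CQ^{m-\nu}\big)|x-y|^\nu .
\]
Fix $Q$ so large that the factor on the right is at most $1$ for all
$\eta\le1/(2Q)$.

Now suppose that $|x-y|\le QL(y)$, and write $P=P_yg$. The function $\chi(g-P)$
has Taylor polynomial zero at $y$, so
\[
f-P_yf=(1-\eps\chi)(g-P)-\eps\big(\chi P-P_y(\chi P)\big).
\]
In every nonzero term of a derivative of $\chi P$ of order $m+1$, at least one
derivative falls on $\chi$. By \eqref{eq:chi}, these derivatives are bounded by
$C\eta L(y)^{-a+\nu-m-1}$ on the segment from $y$ to $x$. As $m+1\ge\nu$, Taylor's
formula gives
\[
|f(x)-P_yf(x)|\le\big(1-\eps\chi(x)+C\eps\eta L(y)^{-a}\big)|x-y|^\nu .
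\]
Since $\chi(x)\ge L(y)^{-a}/2$ for small $\eta$, the claim follows. We fix such an
$\eta$.

\emph{Conclusion.} With $\lambda=f(0)=1-\eps\chi(0)$, the function
$x\mapsto\lambda^{-1}f(\lambda^{1/\nu}x)$ belongs to $\HH$ and equals $1$ at the
origin. Therefore $\|f\|_2^2\ge\lambda^{2+d/\nu}\|g\|_2^2$. Letting $\eps\to0$, we
get
\[
2\int\chi g^2\le(2+d/\nu)\,\chi(0)\,\|g\|_2^2 .
\]
Here $\chi(0)\le C$, because $\ell(0)\ge1$. Letting $t\to0$ yields
\begin{equation}\label{eq:agmon}
\int_{\{\ell>0\}}\ell^{-a}g^2\le C .
\end{equation}

If $g(x)\ne0$, the supremum defining $\ell(x)$ is attained at a point $z$ within
bounded distance of $x$. At this point $s:=\ell(z)=|g(z)|^{1/\nu}>0$. Apply
\eqref{eq:poly} with $k=0$ and $r=cs$, where $c>0$ is a small constant. It shows
that the integral of $g^2$ over $B_z(cs)$ is at least $c's^{2\nu+d}$. On this ball
$\ell\le2s$, so \eqref{eq:agmon} gives $s^{2\nu+d-a}=s^{-1}\le C$. Thus $|g(z)|$ is
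bounded below by a positive constant. Since $g$ vanishes at infinity, $z$ lies in
a fixed bounded set, and so does $x$.
\end{proof}

\begin{description}
\small
\item[]{\sc Addario-Berry, L., Broutin, N., Devroye, L. and Lugosi, G.} (2010).
On combinatorial testing problems. {\sl Ann. Statist.} \textbf{38}, 3063--3092.

\item[]{\sc Agmon, S.} (1982). {\sl Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations.} Princeton University Press.

\item[]{\sc Arias-Castro, E., Cand\`es, E.J. and Durand, A.} (2011). Detection of
an anomalous cluster in a network. {\sl Ann. Statist.} \textbf{39}, 278--304.

\item[]{\sc Boucheron, S., Lugosi, G. and Massart, P.} (2013). {\sl Concentration
Inequalities.} Oxford University Press.

\item[]{\sc Chen, L.H.Y., Goldstein, L. and Shao, Q.-M.} (2011). {\sl Normal
Approximation by Stein's Method.} Springer.

\item[]{\sc Datta, P. and Sen, B.} (2021). Optimal inference with a
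multidimensional multiscale statistic. {\sl Electron. J. Stat.} \textbf{15},
5203--5244.

\item[]{\sc Donoho, D.L.} (1994). Statistical estimation and optimal recovery.
{\sl Ann. Statist.} \textbf{22}, 238--270.

\item[]{\sc Dubey, P. and Huo, X.} (2026). Optimal multiple testing under
family-wise error control: elementary symmetric polynomials and a scalable
algorithm. arXiv:2604.10986.

\item[]{\sc D\"umbgen, L. and Spokoiny, V.G.} (2001). Multiscale testing of
qualitative hypotheses. {\sl Ann. Statist.} \textbf{29}, 124--152.

\item[]{\sc Fromont, M., Lerasle, M. and Reynaud-Bouret, P.} (2016). Family-wise
separation rates for multiple testing. {\sl Ann. Statist.} \textbf{44},
2533--2563.

\item[]{\sc Hall, P. and Jin, J.} (2010). Innovated higher criticism for detecting
sparse signals in correlated noise. {\sl Ann. Statist.} \textbf{38}, 1686--1732.

\item[]{\sc Harg\'e, G.} (2004). A convex/log-concave correlation inequality for
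Gaussian measure and an application to abstract Wiener spaces. {\sl Probab. Theory
Related Fields} \textbf{130}, 415--440.

\item[]{\sc Kahn, J. and Kalai, G.} (2007). Thresholds and expectation thresholds.
{\sl Combin. Probab. Comput.} \textbf{16}, 495--502.

\item[]{\sc Lehmann, E.L., Romano, J.P. and Shaffer, J.P.} (2005). On optimality
of stepdown and stepup multiple test procedures. {\sl Ann. Statist.} \textbf{33},
1084--1108.

\item[]{\sc Leonov, S.L.} (1997). On the solution of an optimal recovery problem
and its applications in nonparametric regression. {\sl Math. Methods Statist.}
\textbf{6}, 476--490.

\item[]{\sc Li, L. and Dong, Y.} (2026). Minimax regret and monotone optimality in
multiple testing. arXiv:2611.03155.

\item[]{\sc Meinshausen, N., Maathuis, M.H. and B\"uhlmann, P.} (2011). Asymptotic
optimality of the Westfall--Young permutation procedure for multiple testing under
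dependence. {\sl Ann. Statist.} \textbf{39}, 3369--3391.

\item[]{\sc Mossel, E., Niles-Weed, J., Sun, N. and Zadik, I.} (2022). A second
moment proof of the spread lemma. arXiv:2209.11347.

\item[]{\sc Park, J. and Pham, H.T.} (2024). A proof of the Kahn--Kalai
conjecture. {\sl J. Amer. Math. Soc.} \textbf{37}, 235--243.

\item[]{\sc Rohde, A.} (2011). Optimal calibration for multiple testing against
local inhomogeneity in higher dimension. {\sl Probab. Theory Related Fields}
\textbf{149}, 515--559.

\item[]{\sc Rosset, S., Heller, R., Painsky, A. and Aharoni, E.} (2022). Optimal
and maximin procedures for multiple testing problems. {\sl J. R. Stat. Soc. Ser.
B} \textbf{84}, 1105--1128.

\item[]{\sc Talagrand, M.} (1987). Regularity of Gaussian processes. {\sl Acta
Math.} \textbf{159}, 99--149.

\item[]{\sc Tierney, L.} (1998). A note on Metropolis--Hastings kernels for general
state spaces. {\sl Ann. Appl. Probab.} \textbf{8}, 1--9.

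\item[]{\sc Walther, G.} (2010). Optimal and fast detection of spatial clusters
with scan statistics. {\sl Ann. Statist.} \textbf{38}, 1010--1033.

\item[]{\sc Walther, G. and Perry, A.} (2022). Calibrating the scan statistic:
finite sample performance versus asymptotics. {\sl J. R. Stat. Soc. Ser. B}
\textbf{84}, 1608--1639.

\item[]{\sc Westfall, P.H. and Young, S.S.} (1993). {\sl Resampling-Based Multiple
Testing.} Wiley.
\end{description}

\end{document}
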